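\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\rr}{\mathbb R}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Hauswirth--Menezes theorem on doubly periodic minimal surfaces in $\mathbb H^2\times\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal M$ be the quotient of $\hr$ by a vertical translation and a parabolic or hyperbolic translation of $\hh$. Hauswirth and Menezes showed that a properly immersed minimal surface $\Sigma$ in $\mathcal M$ with finite total curvature has total curvature $2\pi\chi(\Sigma)$, and that its ends are horizontal, vertical or helicoidal. We give a short proof, based on the Gauss equation and on the harmonic map equation in the half-plane model. Apart from textbook analysis, it uses only Huber's theorem and the classical completeness lemma. Each end is obtained as a graph converging to its model with all derivatives.
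\end{abstract}

\section{Introduction}

A complete minimal surface of finite total curvature in $\rr^3$ is described by meromorphic data on a compact Riemann surface. Its total curvature and the shape of its ends can be read from these data \cite{Hu,O}.

The corresponding theory in $\hr$ was started by Hauswirth and Rosenberg \cite{HR}, with the Hopf differential of the projection to $\hh$ as the meromorphic object. The ends were then studied by Hauswirth, Nelli, Sa Earp and Toubiana \cite{HNST} and by Hauswirth, Menezes and Rodr\'iguez \cite{HMR}. Doubly periodic examples were constructed by Mazet, Rodr\'iguez and Rosenberg \cite{MRR} and by Menezes \cite{Me}.

Hauswirth and Menezes \cite{HM} treated the doubly periodic surfaces that are proper and have finite total curvature in the quotient. They computed the total curvature and found three possible models for an end: a horizontal slice, a vertical plane and a helicoidal plane. Their proof uses Jenkins--Serrin barriers, a blow-up argument, decay estimates for the sinh-Gordon equation and a study of the horizontal level curves. It also relies on two theorems of Collin, Hauswirth and Rosenberg, the Trapping Theorem \cite{CHR2} and the theorem on surfaces in a slab \cite{CHR1}. The closest other work is \cite{CHR2} itself, where the same models are obtained in $M\times\mathbb S^1$, for a hyperbolic surface $M$ of finite area, under the weaker hypothesis of finite topology.

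In this paper we prove the theorem of \cite{HM} without these tools. We keep the first two steps of its strategy: the height differential is meromorphic at a puncture, and properness restricts its pole. For the second step, one explicit barrier turns out to be enough. The main simplification is in the description of the ends. We choose half-plane coordinates $x+iy$ in which $y\to+\infty$ along the end, by a lemma that covers all ends at once. Two cases remain. If the height differential has no pole, then $x+iy$ has an exponentially small Laplacian, and the removable singularity theorem shows that its differential converges. If there is a pole, the difference in $x$ between the end and its model solves a linear equation $\Delta f=qf_u$ with $q\to2$, and the maximum principle applies.

The proof works in $M\times\mathbb S^1$ for every complete orientable hyperbolic surface $M$ (Remark \ref{general}).

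\section{Preliminaries}

We use the model $\hh=\{x+iy:\ y>0\}$ with the metric $(dx^2+dy^2)/y^2$, and $t$ denotes the height in $\hr$. Composing $x+iy$ with an orientation preserving isometry gives other \emph{half-plane coordinates}.

Let $\psi$ be a parabolic or hyperbolic translation of $\hh$ and let $T$ be a nontrivial vertical translation. Put
$$
M=\hh/[\psi],\qquad \mathcal M=(\hr)/[\psi,T]=M\times\mathbb S^1 .
$$
If $\psi$ is parabolic, with its fixed point placed at $\infty$, the quotient of $\{y\geq1\}$ is the cusp end $\mathcal M_+$. The other end, and both ends when $\psi$ is hyperbolic, are denoted by $\mathcal M_-$.

Let $X=(F,h):\Sigma\to M\times\mathbb S^1$ be a conformal minimal immersion of a connected Riemann surface. Both $F$ and $h$ are harmonic. If $X$ is proper, then $\Sigma$ is complete, and $F$ is proper because $\mathbb S^1$ is compact. We use the same letters for lifts to $\hr$ and write $F=x+iy$.

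Let $w=u+iv$ be a conformal parameter and $ds^2=\lambda^2|dw|^2$ the induced metric. The symbols $\nabla$, $\Delta$ and $|\cdot|$ are Euclidean, while $\|F_u\|=|F_u|/y$ is the hyperbolic norm. The harmonicity of $F$ and the conformality of $X$ read
\begin{equation}\label{harm}
iy\,F_{w\bar w}=F_wF_{\bar w},\qquad F_w\overline{F_{\bar w}}=-y^2h_w^2 .
\end{equation}
The \emph{height differential} $\eta=2h_w\,dw$ is a holomorphic form on $\Sigma$ with $dh=\re\eta$. The Hopf differential of $F$ is
$$
Q=y^{-2}F_w\overline{F_{\bar w}}\,dw^2=-\tfrac14\eta^2 .
$$
Taking absolute values in (\ref{harm}), we get
\begin{equation}\label{abs}
y|F_{w\bar w}|=|F_w||F_{\bar w}|=y^2|h_w|^2 .
\end{equation}
In real form, the first equation in (\ref{harm}) is
\begin{equation}\label{real}
y\Delta x=2\langle\nabla x,\nabla y\rangle,\qquad \Delta\log y=-|\nabla x|^2/y^2 .
\end{equation}
Thus $x$ obeys the maximum principle, in all half-plane coordinates. This gives the usual \emph{convex hull property}: if a harmonic map from a compact annulus to $\hh$ sends the boundary into a closed convex set, its whole image lies in that set.

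Let $K$ be the Gauss curvature and $n_3$ the vertical component of the unit normal. The ambient sectional curvature of the tangent plane is $-n_3^2$, so $K\leq-n_3^2$ by the Gauss equation. Since $n_3^2=1-|\nabla h|^2/\lambda^2$,
\begin{equation}\label{gauss}
\Delta\log\lambda=-K\lambda^2\geq\lambda^2-|\nabla h|^2\geq0 .
\end{equation}
In a parameter with $dh=dv$, conformality becomes
\begin{equation}\label{conf}
\lambda^2=\|F_u\|^2=1+\|F_v\|^2,\qquad x_ux_v+y_uy_v=0 .
\end{equation}

Besides the Harnack inequality and the interior estimates for elliptic equations \cite{GT}, we use two classical results.

\medskip
\noindent\textbf{Huber's theorem} \cite{Hu}. \emph{A complete connected oriented surface with $\int|K|\,dA<\infty$ is conformally a compact Riemann surface with finitely many points removed.}

\medskip
\noindent\textbf{Completeness lemma} (MacLane, Voss; see \cite[p.~89]{O} and \cite{OY}). \emph{Let $G$ be holomorphic and nowhere zero on $\{0<|z|<1\}$. If $\int_\gamma|G||dz|=\infty$ for every path $\gamma$ tending to $0$, then $G$ has at most a pole at $0$.}

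\section{Main results}

We begin with two lemmas. The first bounds the horizontal speed of the gradient lines of $h$. The second provides coordinates adapted to an end.

\begin{lemma}\label{decay}
Let $(F,h)$ be a conformal minimal immersion of the disk $D(w_0,r)$ with $dh=dv$. Then $\|F_v(w_0)\|\leq20/r^2$.
\end{lemma}

\begin{proof}
We may assume that $w_0=0$ and, by approximating $r$ from below, that the immersion is smooth on the closed disk. By (\ref{gauss}) and (\ref{conf}), the function $\varphi=\|F_v\|^2=\lambda^2-1$ satisfies
$$
\Delta\varphi\geq2\lambda^2\Delta\log\lambda\geq2(1+\varphi)\varphi\geq4\varphi^{3/2}.
$$
The function $B=400\,r^4(r^2-|w|^2)^{-4}$ tends to $+\infty$ at the boundary, and
$$
\Delta B=\frac{6400\,r^4(r^2+4|w|^2)}{(r^2-|w|^2)^6}\leq4B^{3/2}.
$$
So $\varphi-B$ has an interior maximum, where $4\varphi^{3/2}\leq\Delta\varphi\leq\Delta B\leq4B^{3/2}$. Hence $\varphi\leq B$ everywhere, and $\varphi(0)\leq400/r^4$.
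\end{proof}

\begin{remark}
This is the barrier method of Keller and Osserman \cite{K,O57}. It replaces the exponential estimate used in \cite{HM}, which follows Minsky \cite{Mi}. We only need a bound that is integrable in $r$ at infinity.
\end{remark}

For $L>0$, let $Z_L$ be the half-cylinder $\{u\geq0\}/iL\mathbb Z$. Limits and the symbols $O$, $o$ on $Z_L$ refer to $u\to\infty$ and are uniform in $v$.

\begin{lemma}\label{position}
Let $F:Z_L\to M$ be a proper harmonic map with $\|F_v\|\to0$. In suitable half-plane coordinates, its lift to $\{u\geq0\}$ satisfies
$$
F(w+iL)=F(w)+aL\quad\text{for some }a\in\rr,\qquad y\to+\infty .
$$
If $a\neq0$, then $\psi$ is parabolic and $F$ diverges into the cusp of $M$.
\end{lemma}

\begin{proof}
We have $F(w+iL)=\theta(F(w))$ for some $\theta\in[\psi]$, and the distance $d$ from $F(w)$ to $\theta(F(w))$ tends to $0$. So $\theta$ is not a hyperbolic translation.

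If $\theta$ is parabolic, choose coordinates in which it is the translation by a real number $aL\neq0$. Then $2\sinh(d/2)=|a|L/y$, so $y\to+\infty$ and $F$ diverges into the cusp.

If $\theta$ is the identity, put $a=0$. The lift is then a proper map $Z_L\to\hh$. Let $R=L\sup\|F_v\|$ and let $\sigma_n$ be the geodesic segment from $F(0)$ to $F(n)$. The closed $R$-neighborhood of $\sigma_n$ is convex and contains the images of the circles $u=0$ and $u=n$. By the convex hull property, it contains the image of $\{0\leq u\leq n\}$. Since $F(n)$ diverges, a subsequence of $\sigma_n$ converges to a ray, which we take to be $\{x=0,\ y\geq1\}$. Thus $F(Z_L)$ lies in the closed $R$-neighborhood of this ray. That neighborhood meets each set $\{y\leq y_0\}$ in a compact set, so properness gives $y\to+\infty$.
\end{proof}

\begin{definition}\label{asym}
In half-plane coordinates, $\{t=c\}$ is a \emph{horizontal slice}. The surface $\{x=at+c\}$ is a \emph{vertical plane} if $a=0$ and a \emph{helicoidal plane} if $a\neq0$. An end is \emph{asymptotic} to one of these surfaces, or to its quotient, if the universal cover of a subend is mapped diffeomorphically onto a graph
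$$
t=c+f(x,y),\qquad\text{respectively}\qquad x=at+c+f(y,t),
$$
over $\{y>y_0\}$, where $f$ and all its iterated derivatives along the unit fields $y\partial_x$, $y\partial_y$, $\partial_t$ tend to $0$ uniformly as $y\to+\infty$.
\end{definition}

This implies the $C^2$ convergence considered in \cite{HM}. We now come to the theorem; see Remark \ref{wording} about the wording of its third item.

\begin{theorem}[Hauswirth--Menezes]
Let $X:\Sigma\to\mathcal M$ be a proper minimal immersion with finite total curvature.
\begin{enumerate}
\item Conformally, $\Sigma$ is a compact Riemann surface of some genus $g$ with a finite number $k$ of punctures.
\item $\displaystyle\int_\Sigma K\,dA=2\pi(2-2g-k)$.
\item At each puncture one of the following holds.
\begin{itemize}
\item The end is asymptotic to a horizontal slice, $Q$ extends holomorphically, and its norm $|Q|/ds^2$ extends by zero.
\item $Q$ has a double pole with residue zero. More precisely, in a suitable parameter centered at the puncture, $Q=\frac{b^2}{4}z^{-2}dz^2$ and $h=b\arg z$, with $b\in\rr\setminus\{0\}$. Hence in any parameter centered there, $h=b\arg z+O(|z|)$ up to an additive constant.
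\end{itemize}
\item Every end in $\mathcal M_-$ is asymptotic to a vertical plane $\gamma\times\mathbb S^1$. Every end in $\mathcal M_+$ is asymptotic to a horizontal slice $M\times\{c\}$, to a vertical plane $\gamma\times\mathbb S^1$, or to the quotient of a helicoidal plane.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item is Huber's theorem. Fix an end $E$ and parametrize it conformally by $\{0<|z|\leq1\}$. We pass to a subend and rescale $z$ whenever convenient. Our first claim is proved by the classical argument of Huber and Osserman.

\medskip
\noindent\textbf{Claim 1:} $\eta$ has at most a pole at $0$.

\begin{proof}
In the parameter $z$, the function $\mu=\Delta\log\lambda=-K\lambda^2$ is nonnegative and integrable. Its potential with respect to Lebesgue measure,
$$
p(z)=\frac1{2\pi}\int_{|\zeta|<1}\mu(\zeta)\log\frac{|z-\zeta|}{2}\,d^2\zeta ,
$$
satisfies $p\leq0$ and $\Delta p=\mu$. So $\log\lambda-p$ is harmonic on the punctured disk and equals $\nu\log|z|+\re\Phi$, with $\nu\in\rr$ and $\Phi$ holomorphic there. For an integer $N\leq\nu$ we obtain
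$$
2|h_z|\leq\lambda\leq|z^Ne^{\Phi}| .
$$
As $\Sigma$ is complete, the completeness lemma applies to $z^Ne^\Phi$. Therefore $h_z$ grows at most like a power of $1/|z|$.
\end{proof}

If $\eta$ has a simple pole, write $\eta=\rho\,dz/z+d\Psi$ with $\Psi$ holomorphic at $0$. Replacing $z$ by $ze^{\Psi/\rho}$, we assume from now on that $\eta=\rho\,dz/z$ in this case.

\medskip
\noindent\textbf{Claim 2:} If $\eta$ has a pole, then the pole is simple and $\re\rho=0$.

\begin{proof}
Suppose not. As in \cite{HM}, we look for a divergent gradient line of $h$ whose projection to $M$ has finite length. Let $w=i\int\eta$, so that $dh=dv$. It is enough to find $\varepsilon>0$ and a sign such that $z$ is a holomorphic function of $w$, with values in the punctured disk, on the union of the disks
$$
D(\pm i\tau,\varepsilon\tau),\qquad\tau\geq\tau_0,
$$
and $z(\pm i\tau)\to0$ as $\tau\to\infty$. Indeed, Lemma \ref{decay} then gives $\|F_v(\pm i\tau)\|\leq20/(\varepsilon\tau)^2$. So $F(\pm i\tau)$ converges in $M$, contradicting the properness of $F$.

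If the pole is simple and $\re\rho\neq0$, then $z=e^{w/(i\rho)}$ on the half-plane $\re(w/(i\rho))<0$. The boundary of this half-plane is a nonvertical line through $0$, so the required disks exist for one of the signs.

If the pole has order $j+1\geq2$, substitute $z=\kappa\zeta^{-1/j}$ with $\im\zeta\geq R$, choosing the constant $\kappa$ so that $dw/d\zeta\to1$ as $|\zeta|\to\infty$. For large $R$ we have $|dw/d\zeta-1|\leq\frac12$ on this half-plane, and hence
$$
\tfrac12|\zeta-\zeta'|\leq|w(\zeta)-w(\zeta')|\leq\tfrac32|\zeta-\zeta'| .
$$
So $\zeta\mapsto w$ is injective, and its image contains $D(w(i\tau),(\tau-R)/2)$. Since $w(i\tau)=i\tau+o(\tau)$, the image contains $D(i\tau,\tau/3)$ for large $\tau$. Finally, $|w|\to\infty$ implies $|\zeta|\to\infty$, that is, $z\to0$.
\end{proof}

Two cases are left.

\medskip
\noindent\textbf{Case 1:} $\eta$ is holomorphic at $0$. We show that $E$ is a horizontal end in $\mathcal M_+$.

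Here $h$ extends harmonically to $0$, with some value $c$. Parametrize $E$ by $Z_{2\pi}$ through $z=e^{-w}$. Then $|h-c|+|\nabla h|=O(e^{-u})$, and (\ref{gauss}) gives
$$
\int_{Z_{2\pi}}\lambda^2\,du\,dv\leq\int_{Z_{2\pi}}|\nabla h|^2\,du\,dv+\int_E|K|\,dA<\infty .
$$
Since $\lambda^2=e^{2\log\lambda}$ is subharmonic, the mean value inequality on unit disks shows that $\lambda\to0$. We can therefore use the coordinates of Lemma \ref{position}. From $|\nabla\log y|\leq\lambda$ and $|F_w|,|F_{\bar w}|\leq\lambda y$, we see that $y$, $F_w$ and $F_{\bar w}$ are $O(e^{u/2})$. Now (\ref{abs}) yields
\begin{equation}\label{small}
F_{w\bar w}=O(e^{-3u/2}),\qquad F_wF_{\bar w}=O(e^{-u}).
\end{equation}

Let $P$ be either $F_w$ or $\overline{F_{\bar w}}$. It is periodic in $v$, so it is a function of $z$. We have $P=O(|z|^{-1/2})$, and $|P_{\bar z}|=e^u|F_{w\bar w}|$ is bounded. The Cauchy transform
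$$
P_1(z)=\frac1\pi\int_{|\zeta|<1}\frac{P_{\bar z}(\zeta)}{z-\zeta}\,d^2\zeta
$$
of this bounded function is H\"older continuous with exponent $\frac12$. The difference $P-P_1$ is holomorphic on the punctured disk and is $O(|z|^{-1/2})$, so its singularity is removable. Thus there are constants $\alpha,\beta$ with
$$
F_w=\alpha+O(e^{-u/2}),\qquad F_{\bar w}=\beta+O(e^{-u/2}),
$$
and $\alpha\beta=0$ by (\ref{small}). The mean of $F_v=i(F_w-F_{\bar w})$ over a period is $a$. Hence $i(\alpha-\beta)=a$ and $\alpha+\beta=\pm ia$. Integrating $F_u=F_w+F_{\bar w}$, we find $y=\pm au+O(1)$. Since $y\to+\infty$, we conclude that
$$
a\neq0,\qquad F_u\to i|a|,\qquad F_v\to a,\qquad y=|a|u+O(1).
$$
In particular $E$ diverges into $\mathcal M_+$. Also $u\lambda\to1$, because $\lambda^2=\|F_u\|^2+h_u^2$, and so $|Q|/ds^2=|h_w|^2/\lambda^2\to0$.

As $dF$ converges to an invertible linear map, $F$ is a Euclidean bi-Lipschitz embedding of some half-plane $\{u\geq u_0\}$. The function $y$ is bounded on the boundary and unbounded inside, so the image contains a half-plane $\{y>y_0\}$. Over it the end is a graph $t=c+f(x,y)$ with $|f|+y|\nabla f|=O(ue^{-u})$. By the interior estimates for the minimal graph equation on hyperbolic unit disks, the higher derivatives of $f$ also tend to $0$. So $E$ is asymptotic to $\{t=c\}$.

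\medskip
\noindent\textbf{Case 2:} $\eta=-ib\,dz/z$ with $b\in\rr\setminus\{0\}$. We show that $E$ is vertical or helicoidal.

Here $Q=\frac{b^2}4z^{-2}dz^2$ and, after a rotation of $z$, $h=b\arg z$. Reflecting in a horizontal slice if necessary, assume that $b<0$. Then $z=e^{w/b}$ parametrizes $E$ by $Z_L$, where $L=2\pi|b|$, and $h=v$. Lemma \ref{decay}, applied in the half-plane $\{u\geq0\}$, gives $\|F_v\|\leq20/u^2$. Hence $\lambda=\|F_u\|\to1$, and again we use the coordinates of Lemma \ref{position}.

\medskip
\noindent\textbf{Claim 3:} $\nabla y/y\to(1,0)$ and $\nabla x/y\to(0,0)$, with all derivatives.

\begin{proof}
Let $\re w_n\to\infty$. The harmonic maps
$$
F_n(w)=\frac{F(w_n+w)-x(w_n)}{y(w_n)}
$$
send $0$ to $i$ and are uniformly Lipschitz into $\hh$. By (\ref{harm}) and interior estimates, a subsequence converges smoothly on compact subsets of $\mathbb C$. The limit is harmonic, independent of $v$, and has unit speed in $u$. So it is a complete geodesic.

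The function $u\mapsto\int_0^L\log y\,dv$ is concave by (\ref{real}) and tends to $+\infty$, so it is nondecreasing. Therefore $y$ is nondecreasing along the limit geodesic. This excludes semicircles, and the limit is $ie^u$. As the sequence $w_n$ was arbitrary, the claim follows.
\end{proof}

The function $f=x-av$ is periodic in $v$, and $f_u=x_u$. For large $u$ we have $y_u>0$, so (\ref{conf}) gives $y_v=-f_ux_v/y_u$. Substituting this in the first equation of (\ref{real}), we obtain
\begin{equation}\label{linear}
\Delta f=qf_u,\qquad q=\frac{2(y_u^2-x_v^2)}{y\,y_u}.
\end{equation}
By Claim 3, $q\to2$ with all derivatives. The same claim gives $f_u=O(y)$ and $y=O(e^{5u/4})$, so $f=o(e^{3u/2})$.

Let $s$ be so large that $\frac32<q<3$ on $\{u\geq s\}$. For $\varepsilon>0$, the functions $\pm f-\varepsilon e^{3u/2}$ are strict subsolutions of (\ref{linear}) there and tend to $-\infty$. They therefore attain their maxima on the circle $u=s$. Letting $\varepsilon\to0$, we see that $f$ is bounded and that
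$$
f\geq m(s):=\min_{u=s}f\qquad\text{on }\{u\geq s\}.
$$
So $m$ is eventually nondecreasing and has a finite limit $c$. The Harnack inequality for $f-m(s)$ on the annulus $\{s<u<s+2\}$ gives
$$
0\leq f-m(s)\leq C\big(m(s+1)-m(s)\big)\qquad\text{on }\{u=s+1\},
$$
with $C$ independent of $s$. Hence $f\to c$. By the interior estimates for (\ref{linear}), all derivatives of $f$ tend to $0$.

Since $y_u>0$, $y\to+\infty$ and $t=v$, the pair $(y,t)$ is a global coordinate system on the part $\{y>y_0\}$ of the lifted end, for large $y_0$. This part is the graph $x=at+c+(f-c)$. By Claim 3, the coefficients of $y\partial_y=(y/y_u)\partial_u$ and $\partial_t=\partial_v-(y_v/y_u)\partial_u$ are bounded with all their derivatives. So $E$ is asymptotic to $\{x=at+c\}$.

\medskip
The two cases prove the third item. They also prove the fourth: by Lemma \ref{position}, an end in $\mathcal M_-$ has $a=0$, so it belongs to Case 2 and is vertical.

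It remains to compute the total curvature. In both cases $\log\lambda=o(u)$. The function $I(u)=\int_0^L\log\lambda\,dv$, with $L=2\pi$ in Case 1, is convex by (\ref{gauss}) and is $o(u)$. Hence $I'(u)\to0$. Let $\Sigma_s$ be the compact surface obtained by cutting every end at $u=s$. Each of its boundary circles has total geodesic curvature $\int_0^L(\log\lambda)_u\,dv=I'(s)$. The Gauss--Bonnet formula gives
$$
\int_{\Sigma_s}K\,dA=2\pi(2-2g-k)+o(1),
$$
and the second item follows by letting $s\to\infty$.
\end{proof}

\begin{remark}\label{wording}
Two expressions in the third item of \cite[Theorem 1]{HM} need a precise reading. First, $Q$ is said to extend to zero at a horizontal end. This holds for the norm of $Q$, and for its coefficient with respect to $(dz/z)^2$. It need not hold for the coefficient of $dz^2$. Indeed, the example in \cite[Section 4.1]{Me} is a sphere with two vertical and two horizontal ends. There $\eta$ has exactly two poles, both simple, and hence no zeros on the compactified surface. Second, at a double pole the coefficient of $z^{-1}dz^2$ depends on the parameter. The invariant meaning of a zero residue is that $h$ has no $\log|z|$ term. In our normal form both this term and that coefficient vanish.
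\end{remark}

\begin{remark}\label{general}
The group $[\psi]$ entered only in Lemma \ref{position}. There we used that its nontrivial elements are hyperbolic or parabolic, and that a parabolic element corresponds to a cusp. This is true for the fundamental group of any complete orientable hyperbolic surface $M$. So the theorem holds in $M\times\mathbb S^1$ for all such $M$, with horizontal and helicoidal ends occurring only over the cusps. In particular, it covers the extension to finite topology stated in \cite{HM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CHR1} P. Collin, L. Hauswirth and H. Rosenberg, \emph{Properly immersed minimal surfaces in a slab of $\hr$, $\hh$ the hyperbolic plane}, arXiv:1304.1923.

\bibitem{CHR2} P. Collin, L. Hauswirth and H. Rosenberg, \emph{Minimal surfaces in finite volume hyperbolic 3-manifolds $N$ and in $M\times\mathbb S^1$, $M$ a finite area hyperbolic surface}, arXiv:1304.1773.

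\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HM} L. Hauswirth and A. Menezes, \emph{On doubly periodic minimal surfaces in $\hr$ with finite total curvature in the quotient space}, Ann. Mat. Pura Appl. 195 (2016), 1491--1512. We refer to the text of arXiv:1305.4813.

\bibitem{HMR} L. Hauswirth, A. Menezes and M. Rodr\'iguez, \emph{On the characterization of minimal surfaces with finite total curvature in $\hr$ and $\widetilde{\rm PSL}_2(\rr,\tau)$}, arXiv:1604.07083.

\bibitem{HNST} L. Hauswirth, B. Nelli, R. Sa Earp and E. Toubiana, \emph{Minimal ends in $\hr$ with finite total curvature and a Schoen type theorem}, arXiv:1111.0851.

\bibitem{HR} L. Hauswirth and H. Rosenberg, \emph{Minimal surfaces of finite total curvature in $\mathbb H\times\rr$}, Mat. Contemp. 31 (2006), 65--80.

\bibitem{Hu} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

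\bibitem{K} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{MRR} L. Mazet, M. M. Rodr\'iguez and H. Rosenberg, \emph{Periodic constant mean curvature surfaces in $\hr$}, arXiv:1106.5900.

\bibitem{Me} A. Menezes, \emph{The Alexandrov problem in a quotient space of $\hr$}, arXiv:1111.3087.

\bibitem{Mi} Y. Minsky, \emph{Harmonic maps, length, and energy in Teichm\"uller space}, J. Differential Geom. 35 (1992), 151--217.

\bibitem{OY} Y. Okuyama and K. Yamanoi, \emph{A generalization of a completeness lemma in minimal surface theory}, arXiv:1402.0938.

\bibitem{O57} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{O} R. Osserman, \emph{A survey of minimal surfaces}, 2nd ed., Dover, 1986.

\end{thebibliography}

\end{document}
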